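\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand\norm[1]{\|#1\|}
\newcommand\tnorm[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\fra}{Fra\"iss\'e}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathcal{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathcal{P}}
\newcommand\GG{\mathbf{G}}

\title{A short proof that the rational Gurarii space\\ has no generic linear isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurka and Malicki proved that finite-dimensional polyhedral spaces, rational or real, lack the Hrushovski property, and that their partial isometries lack weak amalgamation. It follows that no conjugacy class of linear isometries of the rational Gurarii space is comeager. We give a short proof of these results. Its main step extends a partial isometry to the shift on a sequence space, and uses the Cayley--Hamilton theorem to write down a second shift-invariant norm.
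\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Kurka and Malicki \cite{KuMa}. Let $\PP_\FF$ be the class of finite-dimensional polyhedral spaces over $\FF=\QQ$ or $\FF=\RR$. The theorem says that $\PP_\FF$ fails the $1$-Hrushovski property, and that weak amalgamation fails in the class $(\PP_\FF)_1$ of partial isometries of these spaces. As a consequence, there is no comeager conjugacy class in the linear isometry group of the rational Gurarii space $\GG_\QQ$.

The interest of the theorem comes from automatic continuity. Kechris and Rosendal \cite{KeRo} derived automatic continuity from ample generics. Solecki \cite{So} established the Hrushovski property for finite metric spaces, which yields ample generics for the isometry group of the rational Urysohn space. Building on this, Sabok \cite{Sa} treated the Urysohn space itself, and asked about the Gurarii space. Doucha and Malicki \cite{DoMa} showed that all conjugacy classes of linear isometries of the Gurarii space are meager, and by \cite{KuMa} one does not gain a comeager class by passing to $\GG_\QQ$.

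Nearly all the work in \cite{KuMa}, the only earlier proof known to us, goes into a key lemma: a partial isometry over which one can weakly amalgamate extends to a surjective isometry of a polyhedral space. It is proved there by constructing a free extension as a quotient of an infinite $\ell_1$-sum, and comparing its norm with a smaller one. A compactness argument for powers of matrices then produces approximate orbits, and stability estimates turn these into an invariant subspace.

We prove the same lemma without quotients, compactness or approximate orbits. We extend the partial isometry to the shift $\sigma$ on a space of bounded sequences whose two tails obey linear recurrences. By the Cayley--Hamilton theorem, a non-zero Laurent polynomial $P$ in $\sigma$ makes all these sequences finitely supported. So the space carries two shift-invariant norms,
\[ \norm{z}_\infty \qquad\text{and}\qquad \max\{\norm{z}_\infty,\ \varepsilon\norm{Pz}_1\}. \]
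Weak amalgamation forces them to agree on the span of the orbit of the original space. This is possible only if $P^2$ vanishes on that span, which is therefore finite-dimensional.

Several ingredients are taken from \cite{KuMa}: the statement of the key lemma, the two-dimensional example to which it is applied, the use of weak amalgamation to equate two invariant norms, and the idea of testing norms on sums of distant translates. Our map $J$ is a coordinate form of the functionals $\psi_{n,j}$ of \cite[Section 5]{KuMa}. Passing from contractions to a shift on a sequence space is also a classical device of dilation theory; see \cite{Sch,St}. What is new is to work in the sup-normed space from the outset, and to obtain the second norm from $P$. We also give a shorter verification of the example. No result of \cite{KuMa} is used in the proofs.

\section{\fra\ classes}

Let $\KK$ be a class of finitely generated structures, closed under isomorphism. The class $\KK_1$ consists of the pairs $(C,f\colon A\to B)$, where $C\in\KK$ and $f$ is an isomorphism between substructures $A,B\in\KK$ of $C$. An \emph{embedding} of $(C,f\colon A\to B)$ into $(C',f'\colon A'\to B')$ is an embedding $\alpha\colon C\to C'$ such that $\alpha(A)\subseteq A'$ and $f'(\alpha(a))=\alpha(f(a))$ for $a\in A$. When $\alpha$ is an inclusion, we speak of an \emph{extension}. The class $\KK$ has the \emph{$1$-Hrushovski property} if every member of $\KK_1$ embeds into one of the form $(E,g\colon E\to E)$.

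An extension $\OO$ of $\OO_0=(C_0,f_0)\in\KK_1$ is \emph{$\OO_0$-good} if, whenever $\alpha\colon\OO\to\OO'$ and $\beta\colon\OO\to\OO''$ are embeddings in $\KK_1$, there are embeddings $\gamma$ of $\OO'$ and $\delta$ of $\OO''$ into a common member of $\KK_1$ such that $\gamma\circ\alpha$ and $\delta\circ\beta$ agree on $C_0$. The \emph{weak amalgamation property} (WAP) for $\KK_1$ means that every $\OO_0\in\KK_1$ has an $\OO_0$-good extension.

Automorphism groups of countable structures carry the topology of pointwise convergence, the structure being discrete. We need one direction of the standard criterion for a comeager conjugacy class. It is due to Kechris and Rosendal \cite{KeRo} for classes of finite structures, and appears in \cite[Section 3]{Ma} for finitely generated ones.

\begin{theorem}\label{th:criterion}
Let $\KK$ be a \fra\ class of finitely generated structures, with limit $\mathbf{M}$. If $\Aut(\mathbf{M})$ has a comeager conjugacy class, then $\KK_1$ has WAP.
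\end{theorem}

\section{Polyhedral spaces}

Throughout, $\FF$ is $\QQ$ or $\RR$, and all spaces, maps and polynomials are over $\FF$. A finite-dimensional normed space is \emph{polyhedral} if its norm has the form $\max_{1\le i\le d}|u_i(x)|$ for some $\FF$-valued linear functionals $u_1,\dots,u_d$. In other words, it is isometric to a subspace of some $\ell_\infty^d$, the space $\FF^d$ with the maximum norm. We call a seminorm of this form polyhedral as well. The maximum of two polyhedral seminorms is polyhedral, and so is every finite sum
\[ \sum_i|u_i(x)|=\max_{\theta_i=\pm1}\Big|\sum_i\theta_iu_i(x)\Big|. \]

A \emph{contraction} is a linear map $h$ satisfying $\norm{hx}\le\norm{x}$ for all $x$. The following form of the Hahn--Banach theorem is well known.

\begin{fact}\label{fact:HB}
Let $A$ be a subspace of $W=\ell_\infty^d$. Every contraction $A\to W$ extends to a contraction $W\to W$.
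\end{fact}

\begin{proof}
Working one coordinate at a time, it suffices to extend a contraction $u\colon A\to\FF$. For $\FF=\RR$ this is the Hahn--Banach theorem. For $\FF=\QQ$, extend $u$ by continuity to the real span of $A$, and fix a basis $a_1,\dots,a_s$ of $A$. By the real case, the polytope
\[ \Big\{\lambda\in\RR^d:\ \sum_i|\lambda_i|\le1,\ \ \langle\lambda,a_j\rangle=u(a_j)\text{ for all }j\Big\} \]
is non-empty. It is defined by finitely many rational linear inequalities, so its vertices are rational. Any vertex gives the required extension.
\end{proof}

\section{Classes of partial isometries}

We view the members of $\PP_\FF$ as structures with a function symbol for each linear combination and a unary predicate for each value of the norm. Thus substructures are subspaces, and embeddings are linear isometric maps. The \emph{rational Gurarii space} $\GG_\QQ$ is the limit of the \fra\ class $\PP_\QQ$, and $\Aut(\GG_\QQ)$ is its group of surjective linear isometries.

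\begin{theorem}[Kurka--Malicki]\label{th:main}
For $\FF=\QQ$ and for $\FF=\RR$, the $1$-Hrushovski property fails for $\PP_\FF$, and WAP fails for $(\PP_\FF)_1$. Consequently, no conjugacy class of $\Aut(\GG_\QQ)$ is comeager.
\end{theorem}

\begin{proof}
We use the example from \cite{KuMa}. Let $C_0=\FF^2$ with the $\ell_1$-norm and standard basis $e_1,e_2$, and let $f_0$ be the partial isometry of $C_0$ with domain $\FF e_1$ given by $f_0(e_1)=\frac12(e_1+e_2)$. Suppose that $f_0$ extends to a surjective linear isometry $g$ of a polyhedral space $E\supseteq C_0$.

Choose a contraction $u\colon E\to\FF$ with $u(e_1-e_2)=\norm{e_1-e_2}=2$; up to sign, one of the functionals defining the norm will do. Then $u(e_1)=1$. For $k\ge0$ we have
\[ g^{-k}e_1=\tfrac12\big(g^{-k-1}e_1+g^{-k-1}e_2\big). \]
If $u$ equals $1$ at the left-hand side, then it equals $1$ at both unit vectors on the right. By induction, $u(g^{-k}e_1)=u(g^{-k}e_2)=1$ for all $k\ge1$, that is,
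\[ u\big(g^{-k}(e_1-e_2)\big)=0,\qquad k\ge1. \]
The characteristic polynomial of $g^{-1}$ has a non-zero constant term, so the identity of $E$ is a linear combination of the maps $g^{-k}$, $k\ge1$. Hence $u(e_1-e_2)=0$, a contradiction.

Thus the $1$-Hrushovski property fails. By Lemma~\ref{keylemma}, proved in the next section, $\OO_0=(C_0,f_0)$ has no $\OO_0$-good extension, so WAP fails too. The last assertion follows from Theorem~\ref{th:criterion}.
\end{proof}

\section{Key lemma}

It remains to prove the following statement, which is \cite[Lemma 5.1]{KuMa}.

\begin{lemma}\label{keylemma}
If $\OO_0=(C_0,f_0)\in(\PP_\FF)_1$ has an $\OO_0$-good extension, then $\OO_0$ embeds into a member of $(\PP_\FF)_1$ of the form $(E,g\colon E\to E)$.
\end{lemma}

Fix an $\OO_0$-good extension $\OO=(C,f\colon A\to B)$. We may assume that $C$ is a subspace of $W=\ell_\infty^d$. By Fact~\ref{fact:HB}, there are contractions $S,T\colon W\to W$ extending $f$ and $f^{-1}$, respectively. We use the following notation.
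\begin{itemize}
\item For $n\ge0$, $M_n$ is the space of all sequences $z\colon\ZZ\to W$ such that
\[ z(k+1)=Sz(k)\quad\text{and}\quad z(-k-1)=Tz(-k)\qquad\text{for all }k\ge n. \]
These spaces increase with $n$, and $M$ is their union.
\item $\sigma$ is the shift, $(\sigma z)(k)=z(k+1)$. Both $\sigma$ and $\sigma^{-1}$ map $M_n$ into $M_{n+1}$, so $\sigma$ is a linear bijection of $M$.
\item $J\colon W\to M_0$ is given by $Jw=(\dots,T^2w,Tw,\underline{w},Sw,S^2w,\dots)$, where the underlined entry has index $0$.
\item $\norm{z}_\infty=\sup_k\norm{z(k)}$. For finitely supported $z$, we also put $\norm{z}_1=\sum_{k\in\ZZ}\sum_{i=1}^d|z(k)_i|$.
\end{itemize}

A sequence $z\in M_n$ is determined by its entries with $|k|\le n$. Since $S$ and $T$ are contractions, $\norm{z}_\infty=\max_{|k|\le n}\norm{z(k)}$. So $(M_n,\norm{\cdot}_\infty)$ is polyhedral, and $J$ is isometric. For $a\in A$ and $b=f(a)$, we have $Sa=b$ and $Tb=a$. Hence $Jb=(\dots,Ta,a,\underline{Sa},S^2a,\dots)$, which means that
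\begin{equation}\label{eq:shift}
\sigma Ja=Jf(a),\qquad a\in A.
\end{equation}

Let $p$ and $q$ be the characteristic polynomials of $S$ and $T$, and put
\[ P=p(\sigma)\,q(\sigma^{-1})\colon M\to M. \]

\begin{claim}\label{cl:support}
If $z\in M_n$, then $(Pz)(k)=0$ whenever $|k|\ge n+d$.
\end{claim}

\begin{proof}
For $k\ge n$, the Cayley--Hamilton theorem gives
\[ (p(\sigma)z)(k)=p(S)z(k)=0. \]
As $q$ has degree $d$, applying $q(\sigma^{-1})$ yields a sequence that vanishes for $k\ge n+d$. In the same way, $(q(\sigma^{-1})z)(k)=q(T)z(k)=0$ for $k\le-n$, and applying $p(\sigma)$ yields a sequence that vanishes for $k\le-n-d$. The two factors of $P$ commute, so both of the resulting sequences are $Pz$.
\end{proof}

By the claim, $z\mapsto\norm{Pz}_1$ is a seminorm on $M$ that is polyhedral on each $M_n$. Since $W$ is finite-dimensional, we can fix a rational $\varepsilon>0$ such that $\varepsilon\norm{PJw}_1\le\norm{w}$ for all $w\in W$. Define
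\[ \tnorm{z}=\max\{\norm{z}_\infty,\ \varepsilon\norm{Pz}_1\},\qquad z\in M. \]
Like $\norm{\cdot}_\infty$, this norm is $\sigma$-invariant, is polyhedral on each $M_n$, and makes $J$ isometric. Finally, let
\[ E=\sum_{i\in\ZZ}\sigma^iJ(C_0)\subseteq M \]
be the linear span of the orbit of $J(C_0)$. Note that $\sigma(E)=E$.

\begin{claim}\label{cl:agree}
$\tnorm{z}=\norm{z}_\infty$ for every $z\in E$.
\end{claim}

\begin{proof}
Both norms are $\sigma$-invariant, so we may assume that $z\in\sum_{i=0}^n\sigma^iJ(C_0)$ for some $n$. The pair $(M_{n+1},\sigma|_{M_n})$, equipped with either norm, is a member of $(\PP_\FF)_1$. By \eqref{eq:shift}, $J$ embeds $\OO$ into both. Since $\OO$ is $\OO_0$-good, there are embeddings $\gamma$ and $\delta$ of these two members into some $(D,h)\in(\PP_\FF)_1$ that agree on $J(C_0)$.

If $x\in M_n$ and $\gamma x=\delta x$, then $\gamma\sigma x=h\gamma x=h\delta x=\delta\sigma x$. As $\sigma^iJ(C_0)\subseteq M_i$, induction shows that $\gamma$ and $\delta$ agree on $\sigma^iJ(C_0)$ for $0\le i\le n$. Thus $\gamma z=\delta z$, and both norms of $z$ are equal to the norm of this vector in $D$.
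\end{proof}

\begin{claim}\label{cl:kill}
$P^2z=0$ for every $z\in E$.
\end{claim}

\begin{proof}
Put $y=Pz\in E$. By Claim~\ref{cl:support}, $y$ and $Py$ are supported in a common set of $N$ consecutive integers, for some $N$. For $m\ge1$, let
\[ y_m=y+\sigma^Ny+\dots+\sigma^{(m-1)N}y\in E. \]
The summands have disjoint supports, and so do their images under $P$. Therefore Claim~\ref{cl:agree} gives
\[ m\varepsilon\norm{Py}_1=\varepsilon\norm{Py_m}_1\le\tnorm{y_m}=\norm{y_m}_\infty=\norm{y}_\infty. \]
As $m$ is arbitrary, $Py=0$.
\end{proof}

We can now finish the proof of Lemma~\ref{keylemma}. The Laurent polynomial $p(t)^2q(t^{-1})^2$ is non-zero, so multiplying it by a suitable power of $t$ gives a polynomial $r$ with $r(0)\ne0$, say of degree $s$. By Claim~\ref{cl:kill}, $r(\sigma)=0$ on $E$. Hence, on $E$, every integer power of $\sigma$ is a linear combination of the $\sigma^i$ with $0\le i<s$. It follows that $E\subseteq M_s$, so $(E,\norm{\cdot}_\infty)$ is a finite-dimensional polyhedral space. The map $g=\sigma|_E$ is a surjective linear isometry of $E$, and by \eqref{eq:shift}, $J$ embeds $\OO_0$ into $(E,g\colon E\to E)$. \qed

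\end{document}
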